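\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{repmain}{Theorem \ref{thm:main}}
\newtheorem*{repequi}{Corollary \ref{cor:equi}}
\newtheorem*{repweak}{Theorem \ref{thm:weak}}
\theoremstyle{definition}
\newtheorem{qst}[thm]{Question}

\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\ulim}{\text{-}\lim}
\newcommand{\A}{\mathcal A}

\begin{document}
\title{Reinhardt cardinals from a single embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
The \textit{Reinhardt cardinals} are the critical points of nontrivial elementary embeddings
\(j : V\to V\). Under the Axiom of Choice (AC) there are none, by a theorem of Kunen
\cite{Kunen}.\footnote{The preprint \cite{McCallum} announces a refutation without AC.
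We neither use nor assess that claim.}
Without AC, one can relax the demand that the target model be \(V\), in ways that would make
no difference under AC, and ask whether any consistency strength is lost.

Schweber \cite{Schweber} raised this question for embeddings \(j : V\to M\) such that \(M\) is closed
under all wellordered sequences. Goldberg \cite{Goldberg} considered two related conditions.
A nontrivial elementary embedding \(j : V\to M\) is \textit{weakly Reinhardt} if \(M\) contains
\(j\restriction P(\alpha)\) for every ordinal \(\alpha\). It is \textit{ultrafilter Reinhardt} if \(M\) is closed
under wellordered sequences and contains every ultrafilter on an ordinal. The same names apply to the
critical points. Goldberg showed that the second condition implies the first, and that from a proper class
of weakly Reinhardt cardinals one obtains an inner model with a proper class of Reinhardt cardinals.
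His argument handles only the cardinals above a certain threshold, and a given embedding is not known to have
its critical point above that threshold. He asked whether a single weakly Reinhardt cardinal is
equiconsistent with a Reinhardt cardinal.

We show that one ultrafilter Reinhardt cardinal suffices, given a fragment of AC below that cardinal.
\begin{repmain}
Suppose \(\kappa\) is ultrafilter Reinhardt and every set with Hartogs number less than \(\kappa\) can be wellordered.
Then there is an inner model \(N\) in which every ultrafilter Reinhardt cardinal is Reinhardt.
For each infinite cardinal \(\eta\), if \(\DC_\eta\) holds in \(V\), it holds in \(N\).
\end{repmain}
The choice hypothesis follows from \(\DC_{<\kappa}\), that is, from \(\DC_\eta\) for all \(\eta<\kappa\).
This gives an exact calculation of consistency strength.
\begin{repequi}
The following are equiconsistent over \textnormal{NBG} without \textnormal{AC}:
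\begin{enumerate}
\item There is an ultrafilter Reinhardt cardinal \(\kappa\) such that \(\DC_{<\kappa}\) holds.
\item There is a Reinhardt cardinal \(\kappa\) such that \(\DC_{<\kappa}\) holds.
\end{enumerate}
\end{repequi}
For a single weakly Reinhardt cardinal we have the following, which uses no choice at all.
\begin{repweak}
Suppose \(j\) is a weakly Reinhardt embedding with critical point \(\kappa\), and let \(\lambda = \sup_{n<\omega} j^n(\kappa)\).
\begin{enumerate}
\item In some inner model, \(\kappa\) is the critical point of an elementary embedding from \(V_{\lambda+1}\) to itself.
\item If \(V_\kappa\prec_{\Sigma_2} V\), then \(\kappa\) is Reinhardt in an inner model.
\end{enumerate}
\end{repweak}
These results do not settle Goldberg's question as he posed it. Theorem \ref{thm:main} dispenses with the proper class,
but it uses the stronger closure condition and some choice, and we have not been able to remove either.

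Goldberg's inner model is built from wellorderable sets of ultrafilters. We do not know how to wellorder the
ultrafilters derived from a single embedding. His analysis of the Ketonen order \cite{Even,Measurable} does show that each of them
lies in a small ordinal definable set, and Section \ref{sec:ranked} adapts that analysis to our setting.
The new step is in Section \ref{sec:model}. The class of \textit{all} members of small ordinal definable sets
turns out to contain the ultrafilters derived from the embedding on its own initial segments.
This closure property takes the place of a wellorder.

\subsection{Preliminaries}
We work in von Neumann--Bernays--G\"odel set theory (NBG) without AC, and all cardinals are ordinals.
The Hartogs number \(\aleph(X)\) is the least ordinal that does not inject into \(X\).
The set of ultrafilters on \(X\) is \(\beta(X)\), and the set of \(\nu\)-complete ones is \(\beta_\nu(X)\).
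If \(a\in j(X)\), the ultrafilter on \(X\) \textit{derived from \(j\) using \(a\)} is \(\{A\subseteq X : a\in j(A)\}\).

The principle \(\DC_\eta\) says that whenever \(G\) assigns a nonempty subset of \(X\) to each \(s\in X^{<\eta}\),
some \(s\in X^\eta\) satisfies \(s(\xi)\in G(s\restriction \xi)\) for all \(\xi<\eta\).
It implies choice for families indexed by \(\eta\), and it implies that \(\eta\) injects into every set that cannot be wellordered.
So under \(\DC_{<\kappa}\), every \(X\) with \(\aleph(X)<\kappa\) can be wellordered. See \cite[Chapter 8]{Jech} for these principles.

As in \cite{Goldberg}, the classes of an inner model \(N\) are taken to be the \(C\subseteq N\) such that
\(C\cap X\in N\) for all \(X\in N\). By reflection in \(V\), they are closed under definability over \(N\),
and they make \(N\) a model of NBG. Thus the critical point of \(j\) is Reinhardt in \(N\) whenever
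\(j\) restricts to an elementary embedding from \(N\) to \(N\) and \(j\restriction X\in N\) for all \(X\in N\).

\begin{lma}\label{lma:hartogs}
Suppose \(j : V\to M\) is elementary with critical point \(\kappa\). If \(j\) fixes \(X\) and every element of \(X\),
then \(\aleph(X)<\kappa\). In particular, this holds for all \(X\in V_\kappa\).
\begin{proof}
Suppose \(f : \kappa\to X\) is injective, and let \(x = j(f)(\kappa)\). Then \(x\in X\) and \(j(x) = x\in\ran(j(f))\),
so \(x = f(\alpha)\) for some \(\alpha<\kappa\). Hence \(j(f)(\alpha) = j(f)(\kappa)\), which is impossible.
So \(\aleph(X)\leq\kappa\). Now \(j(\aleph(X)) = \aleph^M(X)\leq\kappa\), and therefore \(\aleph(X)<\kappa\).
\end{proof}
\end{lma}

\section{Ranked ultrafilters}\label{sec:ranked}
Suppose \(W\in\beta(\delta)\), \(S\in W\), and \(U_\alpha\in\beta(\alpha)\) for each \(\alpha\in S\). Then
\[W\ulim_{\alpha\in S}U_\alpha = \{A\subseteq\delta : \{\alpha\in S : A\cap\alpha\in U_\alpha\}\in W\}\]
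is an ultrafilter on \(\delta\). By recursion on \(\delta\), we define a relation \(\prec\) on \(\beta(\delta)\)
and a set \(R_\delta\subseteq\beta(\delta)\). Put \(U\prec W\) if \(U = W\ulim_{\alpha\in S}U_\alpha\) for some \(S\in W\) and some sequence with
\(U_\alpha\in R_\alpha\) for all \(\alpha\in S\). Let \(R_\delta\) be the wellfounded part of this relation.
We call the members of \(R_\delta\) \textit{ranked}, and we write \(R_{\delta,\xi}\) for the set of those of \(\prec\)-rank \(\xi\).

This is the Ketonen order \cite{Ketonen,Even}, except that the \(U_\alpha\) are required to be ranked instead of
countably complete. The change lets us avoid using DC to prove wellfoundedness.
All of these notions are computed correctly by any inner model that contains every ultrafilter on an ordinal
and is closed under wellordered sequences.

\begin{lma}\label{lma:derived}
Suppose \(i\) is either an ultrafilter Reinhardt embedding or the identity. Then every ultrafilter on an ordinal
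derived from \(i\) is ranked. In particular, principal ultrafilters on ordinals are ranked.
\begin{proof}
Fix an ordinal \(\delta\). Say \(W\in\beta(\gamma)\) \textit{realizes} \(U\in\beta(\delta)\) if \(i(A)\cap\gamma\in W\) for all \(A\in U\).

Suppose \(U'\prec U\) is witnessed by \(\langle U_\alpha : \alpha\in S\rangle\), and let
\(\langle U^*_\alpha : \alpha\in i(S)\rangle\) be the image of this sequence under \(i\). Each \(U^*_\alpha\) is ranked.
For \(A\in U'\), the set \(T_A = \{\alpha\in S : A\cap\alpha\in U_\alpha\}\) is in \(U\), and
\begin{equation}\label{eq:realize}
i(A)\cap\alpha\in U^*_\alpha\quad\text{for all }\alpha\in i(T_A).
\end{equation}

We claim that if a ranked \(W\in\beta(\gamma)\) realizes \(U\), then \(U\) is ranked. The proof is by induction on the rank of \(W\).
Given \(U'\prec U\) as above, we have \(i(S)\cap\gamma\in W\), so we can form
\(W' = W\ulim_{\alpha\in i(S)\cap\gamma}U^*_\alpha\). Then \(W'\prec W\). For \(A\in U'\) we have \(i(T_A)\cap\gamma\in W\), so
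\(W'\) realizes \(U'\) by \eqref{eq:realize}. By induction \(U'\) is ranked.
Since all predecessors of \(U\) are ranked, so is \(U\).

Now suppose \(U\) is derived from \(i\) using \(\gamma\), and \(U'\prec U\) as above. Then \(\gamma\in i(T_A)\) for all \(A\in U'\),
so \(U^*_\gamma\) realizes \(U'\) by \eqref{eq:realize}. By the claim \(U'\) is ranked, and again it follows that \(U\) is ranked.
\end{proof}
\end{lma}

The idea of the next lemma is Goldberg's; compare \cite[Section 5.3]{Even}.
\begin{lma}\label{lma:fixed}
If an ultrafilter Reinhardt embedding \(j\) fixes \(\delta\) and \(\xi\), then it fixes \(R_{\delta,\xi}\) and every element of \(R_{\delta,\xi}\).
\begin{proof}
By absoluteness, \(j(R_{\delta,\xi}) = R_{\delta,\xi}\). Fix \(U\in R_{\delta,\xi}\) and let
\[U_* = \{A\subseteq\delta : j^{-1}[A]\in U\}.\]
Write \(\preceq\) for ``\(\prec\) or equal.'' Since \(U\) and \(j(U)\) have the same rank, it is enough to show that
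\(U\preceq U_*\) and \(U_*\preceq j(U)\).

If \(j(\alpha)=\alpha\) for \(U\)-almost all \(\alpha\), then \(U = U_*\). Otherwise the set
\(S = \{j(\alpha) : \alpha<\delta,\ \alpha<j(\alpha)\}\) is in \(U_*\).
For \(\gamma = j(\alpha)\in S\), let \(U_\gamma\) be the principal ultrafilter on \(\gamma\) concentrated at \(\alpha\).
Then \(U = U_*\ulim_{\gamma\in S}U_\gamma\), so \(U\prec U_*\) by Lemma \ref{lma:derived}.

We turn to \(U_*\) and \(j(U)\). Suppose first that \(j[\delta]\in j(U)\). For \(A\in U_*\), the set
\(j(j^{-1}[A])\cap j[\delta]\) is in \(j(U)\) and is contained in \(A\). So \(U_*\subseteq j(U)\), and hence \(U_* = j(U)\).

Suppose instead that \(T = \delta\setminus j[\delta]\) is in \(j(U)\). For \(\gamma\in T\), let \(\bar\gamma\) be the least ordinal with
\(j(\bar\gamma)\geq\gamma\). Then \(\gamma<j(\bar\gamma)\), and \(f = j\restriction\bar\gamma\) maps \(\bar\gamma\) into \(\gamma\).
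Let \(W_\gamma\) be the ultrafilter on \(\gamma\) derived from \(j\) using \(j(f)(\gamma)\). It is ranked by Lemma \ref{lma:derived}.
For \(A\subseteq\delta\),
\[A\cap\gamma\in W_\gamma\iff \gamma\in j(f^{-1}[A])\iff\gamma\in j(j^{-1}[A]).\]
Thus \(\{\gamma\in T : A\cap\gamma\in W_\gamma\} = T\cap j(j^{-1}[A])\), and this set is in \(j(U)\) exactly when \(A\in U_*\).
So \(U_* = j(U)\ulim_{\gamma\in T}W_\gamma\), which shows \(U_*\prec j(U)\).
\end{proof}
\end{lma}

\section{The inner model \(N\)}\label{sec:model}
Ordinal definability need not be absolute to the target model of an embedding, so we first pass to a variant of
Chang's model \cite{Chang} that all our embeddings preserve. Let \(K_0 = \emptyset\), and take unions at limit stages.
Let \(K_{\alpha+1}\) consist of those \(X\subseteq K_\alpha\) that are definable over \(K_\alpha\) from parameters, or are wellorderable,
or are ultrafilters on ordinals. The usual reflection argument shows that \(K = \bigcup_{\alpha\in\Ord} K_\alpha\) is an inner model of ZF.
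It has the following properties.
\begin{itemize}
\item \(K\) contains every ultrafilter on an ordinal and every wellorderable subset of \(K\).
Hence \(K\) is closed under wellordered sequences. It is correct about the sets \(R_{\delta,\xi}\), about Hartogs numbers,
about wellorderability, and about the power sets of its wellorderable elements.
\item If \(i : V\to M\) is ultrafilter Reinhardt, then \((K_\alpha)^M = K_\alpha\) by induction on \(\alpha\).
Hence \(i\) restricts to an elementary embedding from \(K\) to \(K\).
\end{itemize}
For the rest of this section, \textit{definable} means definable in \(K\).

The following definitions are made in \(K\). An uncountable cardinal \(\Lambda\) is \textit{tame} if every set with Hartogs number less than \(\Lambda\)
can be wellordered and \(\aleph(P(\eta))<\Lambda\) for all \(\eta<\Lambda\). Note that a tame cardinal is a limit cardinal.
A set \(X\) is \textit{small} if \(\aleph(X)<\Lambda\) for some tame \(\Lambda\).
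Small sets are wellorderable, and they are closed under finite products and power sets.

A set is \textit{algebraic} if it belongs to a small ordinal definable set. We borrow the word from Hamkins and Leahy \cite{HamkinsLeahy},
who consider members of finite ordinal definable sets. Let \(\A\) be the class of algebraic sets.
Until the proof of Theorem \ref{thm:main} is complete, we assume its hypothesis:
\(\kappa\) is ultrafilter Reinhardt, and every set with Hartogs number less than \(\kappa\) can be wellordered.
By Lemma \ref{lma:hartogs} and the correctness of \(K\), the cardinal \(\kappa\) is tame.
In particular, ordinals are algebraic, and so are finite tuples of algebraic sets.

\begin{lma}\label{lma:ranked_algebraic}
Every ranked ultrafilter is algebraic.
\begin{proof}
Each \(R_{\delta,\xi}\) is ordinal definable, so it suffices to show that each is small.
If not, let \((\delta,\xi)\) be the lexicographically least counterexample.
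Let \(j\) be an ultrafilter Reinhardt embedding with critical point \(\kappa\).
Since \(\delta\) and \(\xi\) are definable without parameters, \(j\) fixes them.
By Lemmas \ref{lma:fixed} and \ref{lma:hartogs}, \(\aleph(R_{\delta,\xi})<\kappa\). So \(R_{\delta,\xi}\) is small after all.
\end{proof}
\end{lma}

\begin{lma}\label{lma:closure}
If a small set \(X\) is definable from ordinals and algebraic sets, then \(X\subseteq\A\).
In particular, any set definable from ordinals and algebraic sets is algebraic.
\begin{proof}
Work in \(K\). We may assume there is just one algebraic parameter \(y\). Fix a small ordinal definable set \(Y\) with \(y\in Y\).
There is an ordinal definable function \(G\) on \(Y\) with \(G(y) = X\).
Replacing unsuitable values by \(\emptyset\), we can arrange that each value of \(G\) is wellorderable of size at most \(|X|\).
The set \(Z = \bigcup_{z\in Y}G(z)\) is ordinal definable and contains \(X\) as a subset, so it remains to see that \(Z\) is small.

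Take a tame \(\Lambda\) and an infinite cardinal \(\mu<\Lambda\) with \(|X|,|Y|\leq\mu\).
If \(g\) is an injection from an ordinal \(\zeta\) into \(Z\), then \(\zeta\) is the union of the sets \(g^{-1}[G(z)]\) for \(z\in Y\).
Each of these has ordertype less than \(\mu^+\), and \(Y\) is wellorderable, so \(\zeta\) injects into \(\mu\times\mu^+\).
Thus \(\aleph(Z)\leq\mu^{++}<\Lambda\).
\end{proof}
\end{lma}

Let \(\langle X_\alpha : \alpha\in\Ord\rangle\) enumerate the small ordinal definable sets, definably and without parameters.
Let \(\A_\theta = \bigcup_{\alpha<\theta}X_\alpha\).
Every set \(Y\subseteq\A\) in \(V\) belongs to \(K\). Indeed, \(Y\subseteq\A_\theta\) for some \(\theta\), each \(Y\cap X_\alpha\) is a
wellorderable subset of \(K\), and so \(\langle Y\cap X_\alpha : \alpha<\theta\rangle\in K\).
Thus the class \(P(\A)\) of all sets contained in \(\A\) is the same in \(K\) as in \(V\).

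The next lemma is the heart of the proof.
\begin{lma}\label{lma:key}
Suppose \(i\) is an ultrafilter Reinhardt embedding, \(\theta\) is an ordinal, and \(b\in i(\A_\theta)\).
Then the ultrafilter \(D_b\) on \(\A_\theta\) derived from \(i\) using \(b\) belongs to \(K\) and is algebraic.
\begin{proof}
Since \(i\restriction K\) is elementary, \(i\) sends \(\langle X_\alpha : \alpha<\theta\rangle\) to \(\langle X_\alpha : \alpha<i(\theta)\rangle\).
So we can fix \(\gamma<i(\theta)\) with \(b\in X_\gamma\). Let \(D\) be the ultrafilter on \(\theta\) derived from \(i\) using \(\gamma\).
By Lemmas \ref{lma:derived} and \ref{lma:ranked_algebraic}, \(D\) is algebraic.

For \(Y,Y'\subseteq\A_\theta\), set
\[Y\sim Y'\iff\{\alpha<\theta : Y\cap X_\alpha = Y'\cap X_\alpha\}\in D.\]
The set \(Q\) of equivalence classes belongs to \(K\) and is definable from \(\theta\) and \(D\).
By the definition of \(D\),
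\begin{equation}\label{eq:quotient}
Y\sim Y'\iff i(Y)\cap X_\gamma = i(Y')\cap X_\gamma.
\end{equation}
So in \(V\) there is an injection from \(Q\) into the small set \(P(X_\gamma)\).
Since \(K\) computes Hartogs numbers correctly, \(Q\) is small.
It follows that every subset of \(Q\) is in \(K\) and that \(P(Q)\) is small.
By Lemma \ref{lma:closure}, every subset of \(Q\) is algebraic.

As \(b\in X_\gamma\), \eqref{eq:quotient} shows that whether \(b\in i(Y)\) depends only on the equivalence class of \(Y\).
Therefore \(D_b = \bigcup B\) for some \(B\subseteq Q\), and \(D_b\) is algebraic by Lemma \ref{lma:closure}.
\end{proof}
\end{lma}

We can now define the model. Let \(N\) be the class of sets that are, in \(K\), hereditarily definable from ordinals and members of \(P(\A)\):
\[N = (\mathrm{HOD}_{P(\A)})^K.\]
The class \(P(\A)\) is definable without parameters, so \(N\) is an inner model of ZF that is definable without parameters.
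It contains every set of ordinals. Finitely many subsets of \(\A\) can be coded by one.
So as usual there is a function \(F\) on \(\Ord\times P(\A)\), definable without parameters,
whose range is the class of sets definable from ordinals and members of \(P(\A)\).

\begin{thm}\label{thm:main}
Suppose \(\kappa\) is ultrafilter Reinhardt and every set with Hartogs number less than \(\kappa\) can be wellordered.
Then every ultrafilter Reinhardt cardinal is Reinhardt in \(N\).
For each infinite cardinal \(\eta\), if \(\DC_\eta\) holds in \(V\), it holds in \(N\).
\end{thm}
\begin{proof}
Let \(i\) be any ultrafilter Reinhardt embedding. Since \(N\) is definable without parameters,
\(i\) restricts to an elementary embedding from \(N\) to \(N\). Fix \(X\in N\). We must show that \(i\restriction X\in N\).

Take \(\theta\) large enough that \(X\subseteq F[\theta\times P(\A_\theta)]\). In the notation of Lemma \ref{lma:key}, let
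\[E = \{(b,D_b) : b\in i(\A_\theta)\}.\]
That lemma shows that \(E\) is a set of pairs of algebraic sets, so \(E\in P(\A)\). Also \(i\restriction\theta\in P(\A)\).
For \(Y\subseteq\A_\theta\),
\[i(Y) = \{b\in\operatorname{dom}(E) : Y\in E(b)\},\]
so \(i\restriction P(\A_\theta)\) is in \(K\) and is definable from \(E\) and \(\theta\). By elementarity,
\[i\restriction X = \{(F(\alpha,Y),F(i(\alpha),i(Y))) : \alpha<\theta,\ Y\subseteq\A_\theta,\ F(\alpha,Y)\in X\}.\]
Hence \(i\restriction X\) is in \(K\) and is definable from \(X\), \(\theta\), \(i\restriction\theta\) and \(E\).
It is therefore definable from ordinals and members of \(P(\A)\). Since it is also a subset of \(N\), it belongs to \(N\).

Finally, assume \(\DC_\eta\). It suffices to show that \(N\) is closed under \(\eta\)-sequences.
Given a sequence \(\langle x_\xi : \xi<\eta\rangle\) of elements of \(N\), choose \(\alpha_\xi\) and \(Y_\xi\) with \(x_\xi = F(\alpha_\xi,Y_\xi)\).
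The sequence is definable from \(\{(\xi,\alpha_\xi) : \xi<\eta\}\) and \(\{(\xi,b) : \xi<\eta,\ b\in Y_\xi\}\).
Both sets are in \(P(\A)\), so the sequence is in \(N\).
\end{proof}

\begin{cor}\label{cor:equi}
The following are equiconsistent over \textnormal{NBG} without \textnormal{AC}:
\begin{enumerate}
\item There is an ultrafilter Reinhardt cardinal \(\kappa\) such that \(\DC_{<\kappa}\) holds.
\item There is a Reinhardt cardinal \(\kappa\) such that \(\DC_{<\kappa}\) holds.
\end{enumerate}
\begin{proof}
The second statement implies the first. If the first holds, then Theorem \ref{thm:main} applies, and the second holds in \(N\).
\end{proof}
\end{cor}

\section{Weakly Reinhardt cardinals}
In this section no choice is assumed. Fix a weakly Reinhardt embedding \(j : V\to M\) with critical point \(\kappa\).
Let \(\kappa_n = j^n(\kappa)\) and \(\lambda = \sup_{n<\omega}\kappa_n\).

Every \(S\subseteq P(\alpha)\) is in \(M\), because \(S = \{A\subseteq\alpha : j(A)\in j(S)\}\).
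A sequence \(\langle S_\xi : \xi<\eta\rangle\) of subsets of \(P(\alpha)\) is coded by \(\{\{\xi\}\times A : \xi<\eta,\ A\in S_\xi\}\), so it is in \(M\) too.
Consequently \(M\) is correct about \(\beta_\nu(\alpha)\), about \(\aleph(\beta(\alpha))\), and about whether \(\beta_\nu(\alpha)\) can be wellordered.

Our first step localizes the argument of \cite[Lemma 2.1]{Goldberg}, so that the threshold falls below \(\kappa\).
\begin{lma}\label{lma:local}
There is a cardinal \(\nu<\kappa\) such that for all \(\alpha<\lambda\), the set \(\beta_\nu(\alpha)\) can be wellordered and has size less than \(\lambda\).
\begin{proof}
By Lemma \ref{lma:hartogs}, \(\aleph(\beta(\alpha))<\kappa\) for all \(\alpha<\kappa\).
Applying \(j\) repeatedly and using the correctness of \(M\), we get \(\aleph(\beta(\alpha))<\kappa_n\) for all \(\alpha<\kappa_n\).

Fix \(\alpha<\kappa_1\). For \(\gamma<j(\alpha)\), let \(D_\gamma\) be the ultrafilter on \(\alpha\) derived from \(j\) using \(\gamma\).
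There are fewer than \(\kappa_1\) distinct \(D_\gamma\), and the resulting partition of \(j(\alpha)\) is in \(M\).
If \(U\in\beta_\kappa(\alpha)\), then \(j(U)\) is \(\kappa_1\)-complete, so \(D_\gamma\) takes a constant value \(D\) on a set in \(j(U)\).
For each \(A\in U\), this set meets \(j(A)\), and so \(A\in D\). Thus \(U = D\).
This shows that \(\beta_\kappa(\alpha)\subseteq\{D_\gamma : \gamma<j(\alpha)\}\), so \(\beta_\kappa(\alpha)\) can be wellordered.

Hence \(M\) satisfies that for some cardinal \(\nu<j(\kappa)\), namely \(\kappa\), the set \(\beta_\nu(\alpha)\) can be wellordered for all \(\alpha<j(\kappa)\).
By elementarity there is a cardinal \(\nu<\kappa\) such that \(\beta_\nu(\alpha)\) can be wellordered for all \(\alpha<\kappa\).
Applying \(j\) repeatedly extends this to all \(\alpha<\lambda\).
\end{proof}
\end{lma}

\begin{thm}\label{thm:weak}
Suppose \(j\) is a weakly Reinhardt embedding with critical point \(\kappa\), and let \(\lambda = \sup_{n<\omega} j^n(\kappa)\).
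\begin{enumerate}
\item In some inner model, \(\kappa\) is the critical point of an elementary embedding from \(V_{\lambda+1}\) to itself.
\item If \(V_\kappa\prec_{\Sigma_2} V\), then \(\kappa\) is Reinhardt in an inner model.
\end{enumerate}
\end{thm}
\begin{proof}
Fix \(\nu\) as in Lemma \ref{lma:local}. We begin with (2). The statement that \(\beta_\nu(\alpha)\) can be wellordered for every \(\alpha\)
is \(\Pi_2\) and holds in \(V_\kappa\), so it holds in \(V\). The proof of \cite[Theorem 2.2]{Goldberg} establishes that whenever this statement holds,
each weakly Reinhardt cardinal above \(\nu\) is Reinhardt in \(N_\nu = L(P(\beta_\nu(\Ord)))\).

For (1), let \(Z = \bigcup_{\alpha<\lambda}\beta_\nu(\alpha)\). If \(w\) wellorders \(\beta_\nu(\kappa)\), then \(j^n(w)\) wellorders \(\beta_\nu(\kappa_n)\).
For \(\alpha\leq\kappa_n\) there is a canonical injection of \(\beta_\nu(\alpha)\) into \(\beta_\nu(\kappa_n)\).
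So \(Z\) can be wellordered, and \(|Z| = \lambda\).
Let \(X\) be the transitive closure of \(P(\lambda\times Z)\), and let \(H = L(X)\).
Since \(M\) contains every subset of \(\lambda\times Z\), we have \(j(X) = X\), and \(j\) restricts to an elementary embedding from \(H\) to \(H\).
The model \(H\) contains \(P(\lambda)\) and a bijection from \(\lambda\) to \(Z\), so it contains a surjection \(g : P(\lambda)\to X^{<\omega}\).

For \(\alpha<\lambda\) and \(\gamma<j(\alpha)\), let \(D_{\alpha,\gamma}\) be the ultrafilter on \(\alpha\) derived from \(j\) using \(\gamma\).
It is \(\kappa\)-complete, so it lies in \(Z\). The array of all these ultrafilters is coded by a subset of \(\lambda\times Z\), and hence it is in \(H\).
For \(A\subseteq\lambda\),
\[j(A) = \bigcup_{\alpha<\lambda}\{\gamma<j(\alpha) : A\cap\alpha\in D_{\alpha,\gamma}\}.\]
Therefore \(j\restriction P(\lambda)\in H\).

We claim that \(H\) contains a surjection \(f : P(\lambda)\to V_\lambda^H\).
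By Lemma \ref{lma:hartogs} and the elementarity of \(j\restriction H\), the model \(H\) satisfies \(\aleph(V_\alpha)<\lambda\) for all \(\alpha<\lambda\).
Work in \(H\). For \(A\subseteq\lambda\), let \(Y_A\) be the set of elements of \(V_\lambda\) that are ordinal definable from \(X\) and \(g(A)\).
The sets \(Y_A\) cover \(V_\lambda\). Order each \(Y_A\) first by rank and then by the canonical wellorder of the sets ordinal definable from these parameters.
Every proper initial segment has size less than \(\lambda\), so the ordertype is at most \(\lambda\).
This yields a partial surjection from \(P(\lambda)\times\lambda\) onto \(V_\lambda\), and the claim follows.

Since \(j(f)\in H\) and \(j(f(A)) = j(f)(j(A))\), we obtain \(j\restriction V_\lambda^H\in H\).
Finally \(j(B) = \bigcup_{\alpha<\lambda}j(B\cap V_\alpha)\) for \(B\in V_{\lambda+1}^H\).
So \(j\restriction V_{\lambda+1}^H\) is in \(H\), and it is the required embedding.
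\end{proof}

\section{Questions}
The proof of Theorem \ref{thm:main} uses its choice hypothesis to wellorder the sets \(R_{\delta,\xi}\) and the other small sets built from them.
Once these are wellordered, closure under wellordered sequences places all their subsets in the target model.
\begin{qst}
Without any choice hypothesis, does one ultrafilter Reinhardt cardinal yield an inner model with a Reinhardt cardinal?
\end{qst}
Closure under sequences is what lets us do without a wellorder of \(R_\delta = \bigcup_\xi R_{\delta,\xi}\).
We see no way to wellorder the sets \(R_{\delta,\xi}\) simultaneously; in general, even an ordinal definable pair can fail to have an ordinal definable
element \cite{GKL}. A positive answer to the next question would extend the first conclusion of Theorem \ref{thm:main}, for \(\kappa\) itself and under \(\DC_{<\kappa}\),
to weakly Reinhardt cardinals, by the argument for Theorem \ref{thm:weak}(2).
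\begin{qst}
Suppose \(\kappa\) is weakly Reinhardt and \(\DC_{<\kappa}\) holds. Is there a cardinal \(\nu<\kappa\) such that \(\beta_\nu(\alpha)\) can be wellordered for every ordinal \(\alpha\)?
\end{qst}
Under \(\DC_{<\kappa}\), a positive answer to our last question would determine the consistency strength of Schweber's original notion.
\begin{qst}
Suppose \(j : V\to M\) has critical point \(\kappa\), \(M\) is closed under wellordered sequences, and \(\DC_{<\kappa}\) holds.
Must \(M\) contain every ultrafilter on an ordinal?
\end{qst}

\end{document}
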